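\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill $\blacksquare$\par\medskip}

\newcommand\A{\mathbb{A}}
\newcommand\I{\mathscr{I}}
\newcommand\G{\mathcal{G}}
\newcommand\rk{\textup{rank}}
\renewcommand{\ker}{\textup{ker}}
\newcommand\ZFU{\textup{ZFU}}
\newcommand\Mtail{M_{\textup{Tail}}}

\title{\textbf{Short Proofs for Reflection Principles in ZFU}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glazer and Yao proved that in ZF with urelements (ZFU), Collection is equivalent to the Reflection Principle under either the Tail axiom or Small Violations of Choice. They also proved that Collection and Partial Reflection are mutually independent and jointly weaker than Reflection. We give short, self-contained proofs of both theorems. One argument covers both cases of the equivalence. The separations, including their refinements for supertransitive reflection, come from two constructions over a countable set of urelements.
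\end{abstract}

\maketitle

\section{Introduction}
A reflection principle says that no one formula can tell the universe apart from its set-sized parts. The usual way to make this precise is the Reflection Principle, a scheme with one instance for each formula $\varphi(\bar v)$.
\begin{itemize}
\item[] (RP) Every set is included in a transitive set $t$ such that $\varphi(\bar v) \leftrightarrow \varphi^t(\bar v)$ for all $\bar v \in t$.
\end{itemize}
Two of its consequences are L\'evy's Partial Reflection Principle \cite{LevyPartial} and the Collection Principle.
\begin{itemize}
\item[] (RP$^-$) If $\varphi(\bar x)$, then $\varphi^t(\bar x)$ for some transitive set $t$ with $\bar x \in t$.
\item[] (Collection) If $\forall x \in w\, \exists y\, \varphi(x,y,p)$, then $\exists v\, \forall x \in w\, \exists y \in v\, \varphi(x,y,p)$.
\end{itemize}
All three hold in ZF, by the reflection theorem of L\'evy \cite{LevySchemata} and Montague \cite{Montague}. All three can fail in ZFU, where the urelements may form a proper class.

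Yao \cite{YaoAxiom} showed that the three schemes are equivalent over ZFU with the Axiom of Choice (AC). Glazer and Yao \cite{GY} then determined what happens without AC. The two theorems below are theirs, and our purpose is to prove them more simply.

Section \ref{section:ZFU} treats the positive result. It involves Yao's Tail axiom \cite{YaoAxiom} and Blass's axiom of Small Violations of Choice (SVC) \cite{Blass}.

\begin{maintheorem}\label{main:1}
$\ZFU + (\text{Tail} \lor \text{SVC})$ proves that RP and Collection are equivalent.
\end{maintheorem}

\noindent In \cite{GY}, a global strong duplication principle is derived separately from each of the two hypotheses. It is then combined with a definition of cardinality and a reflection lemma of Yao \cite[Lemma 16]{YaoPlenitude}, whose use of strong duplication is due to Glazer. We keep three ideas from these works: using Collection to set aside the urelements that cannot be duplicated, doubling a subset of $S \times \alpha$ fibre by fibre, and building the reflecting set over infinitely many disjoint copies of one set of urelements. We need neither global duplication nor cardinals. It is enough to duplicate sets below a fixed bound, and this is easy once each fibre is cut into a limit part and a finite remainder. The Tail case needs no argument of its own.

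Section \ref{section:independence} treats the negative results.

\begin{maintheorem}\label{main:2}
If ZF is consistent, then the implications provable in $\ZFU$ among the following four theories are exactly those generated by the arrows.
\begin{center}
\begin{tikzpicture}[>=stealth]
\node (A) at (0,2.2) {RP};
\node (B) at (0,1.1) {Collection $\land$ RP$^-$};
\node (C) at (-1.3,0) {Collection};
\node (D) at (1.3,0) {RP$^-$};
\draw[->] (A) -- (B);
\draw[->] (B) -- (C);
\draw[->] (B) -- (D);
\end{tikzpicture}
\end{center}
\end{maintheorem}

\noindent Glazer and Yao use three different models. From them we take the combination of bounded kernels with finite partitions as supports (such supports were studied by Bruce \cite{Bruce}), the triangular arrangement of urelements in the last model, and the idea of proving RP$^-$ by copying a model into a part of itself. There are three simplifications. First, their most intricate model, the one for Collection $\land$ RP$^-$, is replaced by a partition model in which some urelements are simply never moved. One argument then gives the first two separations. Second, we reflect in the ambient universe and copy only the resulting set, so no model has to be rebuilt inside another. Third, finite supports on countable rows replace their rows of size $\aleph_m$.

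\subsection{Preliminaries}
The language has $\in$ and a predicate $\A$ for urelements. $\ZFU$ is ZF, formulated with Separation and Replacement, with Extensionality restricted to sets and with the axiom that urelements have no members. We write $A \subseteq \A$ when $A$ is a \emph{set} of urelements. We write $x \preceq y$ when $x$ injects into $y$, and $x \sim y$ when there is a bijection. The notation $x \preceq \A - C$ means that $x$ injects into a set of urelements disjoint from $C$.

The \emph{kernel} $\ker(x)$ is the set of urelements in the transitive closure of $\{x\}$. Rank is defined as usual, with urelements of rank $0$. For each $A \subseteq \A$ and each ordinal $\alpha$, the objects of rank less than $\alpha$ whose kernel is included in $A$ form a set.

An injection $j$ of the urelements into themselves extends to all objects by $jx = \{jy \mid y \in x\}$ for sets $x$. The extension is an embedding for $\in$ and $\A$, preserves rank, and satisfies $\ker(jx) = j[\ker(x)]$. It fixes $x$ if it fixes $\ker(x)$ pointwise. A permutation of a set of urelements, taken to be the identity elsewhere, extends in this way to an automorphism of the universe. In particular, two disjoint equinumerous sets of urelements can be \emph{swapped} by an automorphism that moves no other urelement.

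\begin{prop}\label{prop:easy}
Assume RP. Then any finitely many formulas can be reflected by the same $t$, and RP$^-$ and Collection hold.
\end{prop}
\begin{proof}
A transitive set with at least two elements that reflects $(u = u' \land \varphi_0) \lor (u \neq u' \land \varphi_1)$, where $u, u'$ are new variables, reflects both $\varphi_0$ and $\varphi_1$. Iterating gives the first assertion. RP$^-$ is immediate. For Collection, let $v$ be a transitive set that contains $w$ and $p$ and reflects both $\varphi$ and $\exists y\, \varphi$.
\end{proof}

\section{ZFU results}\label{section:ZFU}
We work in $\ZFU$ throughout this section.

\subsection{Tail $\lor$ SVC $\to$ SVC$^\A$}
\begin{definition}\
\begin{enumerate}
\item \emph{Tail} says that every $A \subseteq \A$ has a \emph{tail}, that is, a set of urelements disjoint from $A$ into which every set of urelements disjoint from $A$ injects.
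\item \emph{SVC} says that there is a set $S$ such that every nonempty set is a surjective image of $S \times \alpha$ for some ordinal $\alpha$.
\item SVC$^\A(S)$ says that every set of urelements injects into $S \times \alpha$ for some ordinal $\alpha$. SVC$^\A$ says that this holds for some $S$.
\end{enumerate}
\end{definition}

\noindent Item (3) is the injective form of the principle so named in \cite{GY}.

\begin{prop}\label{prop:reduction}
Each of Tail and SVC implies SVC$^\A$.
\end{prop}
\begin{proof}
If $S$ is a tail of $\emptyset$, then every set of urelements injects into $S \times 1$. For SVC we use a well-known argument. Let $f$ map $S \times \alpha$ onto $B$. Send $b \in B$ to the pair $\langle \{s \in S \mid f(s,\beta) = b\}, \beta\rangle$, where $\beta$ is least such that the first coordinate is nonempty. This injects $B$ into $P(S) \times \alpha$, so SVC$^\A(P(S))$ holds.
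\end{proof}

\subsection{SVC$^\A$ $\land$ Collection $\to$ RP}

\begin{lemma}\label{lemma:split}
If $D \preceq S \times \alpha$, then $D$ is the disjoint union of sets $F$ and $I$ such that $2 \times F \preceq S \times \omega$ and $2 \times I \preceq I$.
\end{lemma}
\begin{proof}
We may assume $D \subseteq S \times \alpha$, so each fibre $D \cap (\{s\} \times \alpha)$ is well-ordered. Let $F$ consist of the points that have only finitely many points above them in their fibre, and let $I = D - F$. If $d \in F$ lies in the fibre of $s$ and has $k$ points above it, send $\langle i, d\rangle$ to $\langle s, 2k+i\rangle$. This injects $2 \times F$ into $S \times \omega$.

In each fibre, $I$ is an initial segment with no largest element. If $d \in I$ has position $\mu + k$ in its fibre, where $\mu$ is zero or a limit and $k < \omega$, send $\langle i, d\rangle$ to the point of that fibre in position $\mu + 2k + i$. This injects $2 \times I$ into $I$.
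\end{proof}

\begin{lemma}\label{lemma:ladder}
Assume Collection and SVC$^\A(S)$. Let $A \subseteq \A$ and let $\lambda$ be an infinite ordinal. There is a sequence $\langle K_n \mid n < \omega\rangle$ of sets of urelements, with $A \subseteq K_0 \subseteq K_1 \subseteq \cdots$, that has the following property. Whenever $n < \omega$, $B \subseteq \A$ and $B \preceq S \times \lambda$, some automorphism $\pi$ fixes $K_n$ pointwise and has $\pi B \subseteq K_{n+1}$.
\end{lemma}
\begin{proof}
Call a set $x$ \emph{small} if $x \preceq S \times \lambda$, and \emph{free} if $x \preceq \A - C$ for every $C \subseteq \A$. If $x$ is free then so is $2 \times x$: take one copy of $x$ outside $C$, and a second outside $C$ and the first.

For each subset of $S \times \lambda$ that is not free, some $C$ witnesses this. Collect such witnesses into a set $v$, and let $K_0 = A \cup \ker(v)$. Then:
\begin{enumerate}
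\item[(a)] Every small set of urelements disjoint from $K_0$ is free.
\end{enumerate}
Each free subset of $S \times \lambda$ has a copy among the urelements outside $K_0$. Collect such copies into a set $v'$, and let $D = \ker(v') - K_0$. Then:
\begin{enumerate}
\item[(b)] Every small free set injects into $D$.
\end{enumerate}

Write $D = F \sqcup I$ as in Lemma \ref{lemma:split}. Both $F$ and $2 \times F$ are small. By (a), $F$ is free, and hence so is $2 \times F$. By (b), $2 \times F \preceq D$. Therefore
$$2 \times D \;\sim\; (2 \times F) \sqcup (2 \times I) \;\preceq\; D \sqcup I \;\sim\; F \sqcup (2 \times I) \;\preceq\; F \sqcup I \;=\; D.$$
So there are injections $g, h : D \to D$ with disjoint ranges. The sets $D_n = g^n[h[D]]$, for $n < \omega$, are pairwise disjoint copies of $D$. Put $K_{n+1} = K_n \cup D_n$.

Let $B \subseteq \A$ be small. By (a), $B - K_n$ is free. So it has a copy $E \subseteq \A$ disjoint from $B \cup K_{n+1}$ and, by (b), a copy $E' \subseteq D_n$. Swap $B - K_n$ with $E$, and then swap $E$ with $E'$. The composition fixes $K_n$ pointwise and moves $B$ into $K_{n+1}$.
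\end{proof}

\begin{theorem}\label{thm:RP}
SVC$^\A$ $\land$ Collection $\to$ RP.
\end{theorem}
\begin{proof}
Assume SVC$^\A(S)$. Define the \emph{size} $\|x\|$ of an object $x$ to be the least $\alpha \geq \rk(x)$ such that $\ker(x) \preceq S \times \alpha$. If $y \in x$ then $\|y\| \leq \|x\|$. Also $\|\pi x\| = \|x\|$ for every automorphism $\pi$ induced by a permutation, because $\ker(\pi x) \sim \ker(x)$.

Fix a formula $\varphi$, written with $\neg$, $\land$ and $\exists$. For each subformula $\exists y\, \psi(\bar x, y)$, let $w_\psi(\bar x)$ be the least size of a $y$ with $\psi(\bar x, y)$, or $0$ if there is no such $y$. Then $w_\psi(\pi \bar x) = w_\psi(\bar x)$.

\begin{claim}
For every $\alpha$, the ordinals $w_\psi(\bar x)$ are bounded as $\bar x$ ranges over the tuples whose entries have size at most $\alpha$.
\end{claim}
\begin{claimproof}
Apply Lemma \ref{lemma:ladder} to $\emptyset$ and the ordinal $(\alpha+1) \cdot \omega$. For any such tuple, the union of the kernels of its entries injects into $S \times ((\alpha+1)\cdot\omega)$, so an automorphism moves it into $K_1$. Hence each value in question is attained at a tuple whose entries have rank at most $\alpha$ and kernel included in $K_1$. These tuples form a set, and Replacement gives a bound.
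\end{claimproof}

Let $f(\alpha)$ be the least ordinal above $\alpha$ and above all these values, for all of the finitely many $\psi$. Given a set $u$, let $\alpha_0 = \|u\|$, $\alpha_{m+1} = f(\alpha_m)$ and $\lambda = \sup_m \alpha_m$. Now take $\langle K_n \mid n < \omega\rangle$ from Lemma \ref{lemma:ladder} for $\ker(u)$ and $\lambda$, and put
$$t = \{x \mid \|x\| < \lambda \text{ and } \ker(x) \subseteq K_n \text{ for some } n\}.$$
This is a transitive set and $u \in t$.

We check the Tarski--Vaught criterion for the subformulas of $\varphi$. Suppose $\bar x \in t$ and $\exists y\, \psi(\bar x, y)$. Choose $m$ and $n$ so that the entries of $\bar x$ have size at most $\alpha_m$ and kernel included in $K_n$. There is a witness $y$ with $\|y\| < \alpha_{m+1}$, so $\ker(y) \preceq S \times \lambda$. Let $\pi$ fix $K_n$ pointwise and move $\ker(y)$ into $K_{n+1}$. Then $\psi(\bar x, \pi y)$ and $\pi y \in t$. So $t$ reflects $\varphi$.
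\end{proof}

\noindent Propositions \ref{prop:easy} and \ref{prop:reduction} and Theorem \ref{thm:RP} together prove Main Theorem \ref{main:1}.

\section{Independence results}\label{section:independence}
A transitive set is \emph{supertransitive} if it contains all subsets of each set that belongs to it. Following \cite{GY}, let RP$^\sim$ be the scheme obtained from RP$^-$ by requiring $t$ to be supertransitive.

\begin{prop}\label{prop:super}
RP $\to$ RP$^\sim$ $\to$ RP$^-$.
\end{prop}
\begin{proof}
Reflect $\varphi$ together with $y = P(x)$ and $\exists y\, (y = P(x))$. The reflecting set is closed under the true power set operation, so it is supertransitive. The second implication is trivial.
\end{proof}

\noindent We prove the separations in the same sharp form as \cite{GY}. If ZF is consistent, then so is each of the following.
\begin{enumerate}
\item ZFU + Collection, with a failure of RP$^-$.
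\item ZFU + Collection + RP$^-$, with a failure of RP$^\sim$.
\item ZFU + RP$^\sim$ + Tail + SVC, with a failure of Collection.
\end{enumerate}
The arrows in Main Theorem \ref{main:2} hold by Proposition \ref{prop:easy}. Result (1) excludes every arrow out of Collection. By Proposition \ref{prop:super}, (3) excludes every arrow out of RP$^-$, and (2) excludes the arrow from their conjunction to RP. So these three results prove Main Theorem \ref{main:2}.

\subsection{Permutation models with small kernels}
We work in a universe $U$ of ZFU + AC in which $\A$ is a countably infinite set. This theory is consistent if ZF is. We use three standard facts.
\begin{enumerate}
\item[(F1)] A group $\G$ of permutations of $\A$ and a normal filter of subgroups determine a \emph{permutation model} $W$, the class of hereditarily symmetric objects. It is a transitive, $\G$-invariant model of ZFU that contains $\A$ and all pure sets. A subset of $W$ belongs to $W$ if and only if its stabilizer is in the filter \cite[Chapter 4]{Jech}.
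\item[(F2)] If a class $M$ is the union of a definable, increasing, continuous hierarchy of sets $M_\alpha$, then any given formula is absolute between $M_\alpha$ and $M$ for arbitrarily large $\alpha$. This is the L\'evy--Montague theorem, whose proof \cite[Theorem IV.7.5]{Kunen} is unaffected by urelements.
\item[(F3)] Every permutation model satisfies SVC \cite[Section 4]{Blass}.
\end{enumerate}
Fact (F3) serves only for the clause SVC in (3), which Main Theorem \ref{main:2} does not require.

In each construction, $\A$ is partitioned into infinite blocks $T_0, T_1, \dots$. We set
$$K_n = \bigcup_{l<n} T_l, \qquad \I = \{B \mid B \subseteq K_n \text{ for some } n\}.$$
Given a permutation model $W$ whose group $\G$ preserves $\I$, its \emph{small-kernel model} is
$$M = \{x \in W \mid \ker(x) \in \I\}.$$
By (F1), $\I \cap W \in W$, so $M$ is a definable class of $W$. Any function in $W$ between two sets of $M$ lies in $M$. Let $M_\alpha = \{x \in M \mid \rk(x) < \alpha\}$. This is a transitive, $\G$-invariant subset of $W$, so $M_\alpha \in W$.

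The first lemma is standard; see \cite{YaoAxiom}, where the method is traced to \cite{LevyCardinals}.

\begin{lemma}\label{lemma:ZFU}
$M \models \ZFU$.
\end{lemma}
\begin{proof}
Argue in $W$. The class $M$ is transitive, contains all pure sets, and is closed under pairs, unions, subsets and power sets. This gives every axiom except Replacement.

Suppose $M \models \forall x \in w\, \exists! y\, \varphi(x,y,p)$, and let $K = \ker(w) \cup \ker(p)$. Let $y$ be the value at some $x \in w$. If $a \in \ker(y) - K$, choose an urelement $b \notin K \cup \ker(y)$. The transposition of $a$ and $b$ preserves $\I$, so it is an automorphism of $M$. It fixes $x$ and $p$ but moves $y$, contrary to uniqueness. So every value has its kernel included in $K$, and the set of values, formed in $W$, belongs to $M$.
\end{proof}

The next lemma is our only source of partial reflection.

\begin{lemma}\label{lemma:compress}
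Suppose that for every $n$ there is an injection $j : \A \to K_{n+1}$ in $U$ that is the identity on $K_n$ and whose extension maps $W$ into $W$. Then $M \models$ RP$^-$. If these injections belong to $W$, then $M \models$ RP$^\sim$ $\land$ Tail $\land$ SVC.
\end{lemma}
\begin{proof}
Suppose $M \models \varphi(\bar x)$. Choose $n$ so that $K_n$ includes the kernels of the entries of $\bar x$, and take the corresponding $j$. By (F2) there is an $\alpha$ with $\bar x \in M_\alpha$ and $M_\alpha \models \varphi(\bar x)$. Let $t = jM_\alpha$. Then $t$ is transitive, and $j$ is an isomorphism from $M_\alpha$ onto $t$ that fixes $\bar x$. So $\bar x \in t$ and $\varphi^t(\bar x)$. Since $t \in W$ and $\ker(t) \subseteq K_{n+1}$, we have $t \in M$. This proves RP$^-$.

Now let $j \in W$. If $y \in M_\alpha$ is a set and $z \in W$ is a subset of $jy$, then $y' = \{e \in y \mid je \in z\}$ lies in $M_\alpha$ and $z = jy' \in t$. So $t$ is supertransitive in $M$, which proves RP$^\sim$. If $A \in M$ and $A \subseteq K_n$, then $j[\A - A]$ is a tail of $A$ in $M$, as witnessed by restrictions of $j$. Finally, let $S$ witness SVC in $W$, by (F3). Then $jS \in M$ and $W \models jS \sim S$, so $jS$ witnesses SVC in $M$.
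\end{proof}

\subsection{Collection $\not\to$ RP$^-$}
Fix a set $R \subseteq \A$ of one of two kinds: either $R = \emptyset$, or $R$ is infinite and co-infinite in every block $T_n$. We treat both kinds together, since the second is needed in the next subsection. Define the following.
\begin{enumerate}
\item $\mathcal H$ is the group of permutations $h$ of $\A$ such that $hR = R$ and the set of urelements moved by $h$ is in $\I$.
\item $\G$ is the normal subgroup of $\mathcal H$ that fixes $R$ pointwise.
\item A finite family $P$ of subsets of $\A$ \emph{supports} $x$ if $gx = x$ for every $g \in \G$ that fixes each member of $P$ setwise.
\item $W_R$ is the permutation model of objects that hereditarily have a support, and $M_R$ is its small-kernel model.
\end{enumerate}
Every $h \in \mathcal H$ preserves $\I$. If $P$ supports $x$ then $hP$ supports $hx$, because $\G$ is normal in $\mathcal H$. So $\mathcal H$ acts on $M_R$ by automorphisms. Each $B \in \I$ is supported by $\{B\}$ and so belongs to $M_R$.

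\begin{lemma}\label{lemma:collection}
$M_R \models$ Collection.
\end{lemma}
\begin{proof}
Suppose $M_R \models \forall x \in w\, \exists y\, \varphi(x,y,p)$, with $\ker(w) \cup \ker(p) \subseteq K_n$. Let $y$ be a witness for some $x \in w$, and choose $m > n$ with $\ker(y) \subseteq K_m$. Both $K_m - K_n$ and $K_{n+1} - K_n$ are infinite and co-infinite in $K_{m+1} - K_n$. This remains true after restricting to $\A - R$, and after restricting to $R$ if $R \neq \emptyset$. So some $h \in \mathcal H$ fixes $K_n$ pointwise and maps $K_m$ onto $K_{n+1}$. Then $hy$ is a witness for $x$ with kernel included in $K_{n+1}$.

By Replacement in $U$, for some $\alpha$ the set $\{y \in M_R \mid \rk(y) < \alpha \land \ker(y) \subseteq K_{n+1}\}$ contains a witness for every $x \in w$. This set is supported by $\{K_{n+1}\}$, so it belongs to $M_R$.
\end{proof}

Recall that $B$ is \emph{Dedekind-finite} if every injection from $B$ to $B$ is onto. In ZFU this is equivalent to $\omega \not\preceq B$.

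\begin{lemma}\label{lemma:Dfinite}
A set $B \in \I$ is Dedekind-finite in $M_R$ if and only if $B \cap R$ is finite.
\end{lemma}
\begin{proof}
If $B \cap R$ is infinite, then any enumeration of it is fixed by $\G$ and so lies in $M_R$. Suppose $B \cap R$ is finite and $P$ supports an injection $f : \omega \to B$. Some two values of $f$ outside $R$ belong to exactly the same members of $P$. Their transposition is in $\G$ and fixes each member of $P$, but it moves $f$. This is a contradiction.
\end{proof}

Let $\sigma$ be the conjunction of the following sentences.
\begin{enumerate}
\item[(i)] $\emptyset$ exists, and $B \times B$ exists for every set of urelements $B$.
\item[(ii)] The union of any two Dedekind-finite sets of urelements exists and is Dedekind-finite.
\item[(iii)] Every Dedekind-finite set of urelements is disjoint from some infinite Dedekind-finite set of urelements.
\end{enumerate}
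In (iii) we express ``$B$ is infinite'' by saying that some nonempty family of subsets of $B$ has no $\subseteq$-maximal member. If a transitive set satisfies this formula, then $B$ really is infinite. By Lemma \ref{lemma:Dfinite}, $M_R \models \sigma$, with the sets $T_n - R$ witnessing (iii).

\begin{lemma}\label{lemma:obstruction}
Let $t \in M_R$ be transitive. If $R = \emptyset$, or if $t$ is supertransitive in $M_R$, then $t \not\models \sigma$.
\end{lemma}
\begin{proof}
Suppose $t \models \sigma$, and let
$$X = \{B \in t \mid t \models B \text{ is a Dedekind-finite set of urelements}\}.$$
Then $X \in M_R$. By (i) and (ii), $X$ contains $\emptyset$ and is closed under finite unions.

Every $B \in X$ has finite intersection with $R$. This is trivial if $R = \emptyset$. If $t$ is supertransitive, then by (i) it contains every function from $B$ to $B$ that is in $M_R$. So $B$ is Dedekind-finite in $M_R$, and Lemma \ref{lemma:Dfinite} applies.

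Let $P$ support $X$. Divide $(\bigcup X) - R$ into finitely many \emph{cells}, putting two urelements in the same cell when they belong to the same members of $P$. Since $\bigcup X \in \I$, any permutation of a single cell is in $\G$, and so it fixes $X$. Suppose some $B \in X$ meets a cell $c$ in an infinite set. As $c$ is countable in $U$, there is a permutation $g$ of $c$ that swaps $c - B$ with a subset of $c \cap B$. Then $c \subseteq B \cup gB \in X$.

Taking a finite union, we find $B^* \in X$ that includes every cell having infinite intersection with some member of $X$. A member of $X$ disjoint from $B^*$ meets each cell, and also $R$, in a finite set. It is therefore finite, which contradicts (iii) in $t$.
\end{proof}

\noindent By Lemmas \ref{lemma:ZFU}, \ref{lemma:collection} and \ref{lemma:obstruction}, $M_\emptyset$ satisfies ZFU + Collection, and RP$^-$ fails in it for $\sigma$. This proves (1).

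\subsection{Collection $\land$ RP$^-$ $\not\to$ RP$^\sim$}
Now let $R$ be infinite and co-infinite in every block. The same three lemmas show that $M_R$ satisfies ZFU + Collection and that RP$^\sim$ fails in it for $\sigma$. So the following lemma proves (2).

\begin{lemma}
$M_R \models$ RP$^-$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lemma:compress}. Given $n$, let $j$ be the identity on $K_n$ and inject $\A - K_n$ into $T_n \cap R$. Suppose $P$ supports $y$, and let $g \in \G$ fix $K_n$ and each member of $P$ setwise. Let $g' \in \G$ agree with $g$ on $K_n$ and be the identity elsewhere. Then $g'$ also fixes each member of $P$, so $g'y = y$. Since $g$ fixes $R$ pointwise, $gj = jg'$ on urelements, and hence on all objects. Thus $g(jy) = j(g'y) = jy$, which shows that $P \cup \{K_n\}$ supports $jy$. By $\in$-induction, $j$ maps $W_R$ into $W_R$.
\end{proof}

\subsection{RP$^\sim$ $\land$ Tail $\land$ SVC $\not\to$ Collection}
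Enumerate the urelements without repetition as
$$\A = \{a_{n,m,k,i} \mid n \leq m < \omega \text{ and } k, i < \omega\},$$
and call $m$ the \emph{sort} of $a_{n,m,k,i}$. Define the following.
\begin{enumerate}
\item $T_n$ is the set of urelements with first index $n$. So $T_n$ contains only urelements of sort at least $n$.
\item $\G$ consists of the permutations $a_{n,m,k,i} \mapsto a_{n,m,k,g_m(i)}$, where $\langle g_m \mid m < \omega\rangle$ is any sequence of permutations of $\omega$.
\item $W$ is the permutation model with finite supports, whose filter is generated by the pointwise stabilizers of finite sets of urelements.
\item $\Mtail$ is the small-kernel model of $W$.
\end{enumerate}
The group $\G$ fixes every block setwise, so it preserves $\I$, and $\Mtail \models \ZFU$ by Lemma \ref{lemma:ZFU}. The last two lemmas prove (3).

\begin{lemma}
$\Mtail \models$ RP$^\sim$ $\land$ Tail $\land$ SVC.
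\end{lemma}
\begin{proof}
Given $n$, let $j$ be the identity on $K_n$, and let $j(a_{l,m,k,i}) = a_{n,m,2^l3^k,i}$ for $l \geq n$. This is an injection from $\A$ into $K_{n+1}$. It commutes with $\G$, so it belongs to $W$, and hence its extension maps $W$ into $W$. Apply Lemma \ref{lemma:compress}.
\end{proof}

\begin{lemma}
Collection fails in $\Mtail$.
\end{lemma}
\begin{proof}
Let $X_m = \{a_{0,m,0,i} \mid i < \omega\}$. The sequence $\langle X_m \mid m < \omega\rangle$ is fixed by $\G$ and has its kernel included in $T_0$, so it is in $\Mtail$. We first show that
$$\Mtail \models \forall m < \omega\ \exists C \subseteq \A\ (X_m \not\preceq \A - C).$$
Take $C = K_{m+1}$, and let $f \in \Mtail$ map $X_m$ to urelements outside $C$. All values of $f$ have sort greater than $m$. Fix a finite support of $f$, and choose $i \neq i'$ that do not occur as last indices in it. Let $g \in \G$ transpose $i$ and $i'$ in sort $m$ and act trivially on the other sorts. Then $g$ fixes $f$ and each of its values, so $f(a_{0,m,0,i}) = f(a_{0,m,0,i'})$. Hence $f$ is not injective.

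Now let $v \in \Mtail$, say with $\ker(v) \subseteq K_n$. The map $a_{0,n,0,i} \mapsto a_{n,n,0,i}$ commutes with $\G$, so it is in $\Mtail$. It injects $X_n$ into $T_n$, which is disjoint from every set of urelements in $v$. So $v$ contains no witness for $m = n$, and the witnesses cannot be collected.
\end{proof}

\end{document}
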